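\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ff}[1]{\mathfrak{#1}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\ce}{\mathrm{C}^*_e}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Kernels for Constrained Interpolation]{The Kernels Needed for Constrained\\ Nevanlinna-Pick Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Paulsen, Raghupathi and Singh solved the Nevanlinna-Pick problem with the constraint $f'(0)=0$ by means of a family of kernels indexed by a sphere. For every finite set of nodes, we determine exactly which subfamilies suffice. We also find all sets of nodes for which these kernels govern matrix interpolation. For $n\ge4$ non-zero nodes, we show that the C*-envelope of the quotient algebra is $\ff M_n(\ff N)$ for one fixed C*-algebra $\ff N$.
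\end{abstract}

\maketitle

\section{Introduction}

Pick's theorem uses one matrix to decide whether an analytic function on the unit disk $\bb D$, bounded by $A$, can take given values $w_1,\dots,w_n$ on a set $F=\{z_1,\dots,z_n\}$ of $n\ge2$ distinct points. If the function has to lie in
\[ H^\infty_1=\{f\in H^\infty: f'(0)=0\}, \]
then a family of matrices takes its place. For $t$ in the Riemann sphere $\hat{\bb C}$, put
\[
 K_t(z,w)=\frac{(1+tz)\ol{(1+tw)}}{1+|t|^2}+\frac{z^2\ol w^2}{1-z\ol w},
\]
where the first term is $z\ol w$ if $t=\infty$. Davidson, Paulsen, Raghupathi and Singh \cite[Theorem 1.1]{DPRS} proved that there is an interpolant in $H^\infty_1$ of norm at most $A$ if and only if
\begin{equation}\label{E:pick}
 \big[(A^2-w_i\ol{w_j})K_t(z_i,z_j)\big]\ge0
\end{equation}
for every $t\in\hat{\bb C}$. (In their notation, $t=\beta/\alpha$.)

This resembles Abrahamse's theorem for multiply connected domains \cite{Ab}. On an annulus, Fedorov and Vinnikov \cite{FV} showed that two of Abrahamse's kernels are enough once the nodes are fixed. Problems 8.5 and 8.6 of \cite{DPRS} ask which of the $K_t$ are needed, and whether finitely many will do. Our main result answers both.

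Call $\cl S\subset\hat{\bb C}$ \emph{sufficient for $F$} if, for all data and all $A>0$, the conditions \eqref{E:pick} for $t\in\cl S$ guarantee an interpolant. When $0\notin F$, set
\[
 \tau=\frac12\sum_{i=1}^n\Big(\ol{z_i}+\frac1{z_i}\Big),\qquad
 \gamma=\frac12\sum_{i=1}^n\Big(\ol{z_i}-\frac1{z_i}\Big).
\]
Let $J(u)=u\sqrt{1-|u|^{-2}}$ for $|u|\ge1$, and $J(u)=0$ for $|u|\le1$.

\begin{thm}\label{T:main}
\textup{(a)} If $0\notin F$, then $\cl S$ is sufficient for $F$ if and only if, for every $u$ with $|u-\tau|\le n-2$, the closure of $\cl S$ contains at least one of the points $\gamma+J(u)$ and $\gamma-J(u)$.

\textup{(b)} If $0\in F$, then $\cl S$ is sufficient for $F$ if and only if its closure contains the disk $|t-\sum_i\ol{z_i}|\le n-2$.
\end{thm}

Say that $F$ is \emph{exceptional} if $n=3$, $0\notin F$ and $\tau=0$. An equilateral triangle centered at $0$ is an example. One kernel suffices if $n=2$ or $F$ is exceptional, and in all other cases no finite set suffices. The two-point problem was solved earlier by Knese \cite{Kn}, in whose formula $\ol\tau$ and the alternative $|\tau|<1$ or $|\tau|\ge1$ already appear. Dritschel and Pickering \cite{DP} solved a different minimality problem, for test functions on the whole disk.

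To discuss matrix data, let $\cl I^F$ be the ideal of functions in $H^\infty_1$ that vanish on $F$, and let $\cl A_F=H^\infty_1/\cl I^F$. An element of $\ff M_k(\cl A_F)$ is a tuple $W=(W_1,\dots,W_n)$ of $k\times k$ matrices, and $\|W\|$ is the least norm of an interpolant. For a Hilbert space $H$ and a closed subspace $L\subset H\oplus H$, define
\begin{gather*}
 H^2_L=\{x\in H^2(H):(x(0),x'(0))\in L\},\\
 \cl N_L=\{x\in H^2_L:x|_F=0\},\qquad \cl M_L=H^2_L\ominus\cl N_L .
\end{gather*}
Compressing multiplication operators to $\cl M_L$ gives a unital, completely contractive representation $\rho_L$ of $\cl A_F$. When $L=\bb C(1,t)$, or $L=\bb C(0,1)$ for $t=\infty$, we use the subscript $t$. Then \eqref{E:pick}, and its matrix version, say that $\|\rho_t(W)\|\le A$.

Ball, Bolotnikov and ter Horst \cite{BBH} proved that the spaces with $\dim H\le k$ determine the norm of $k\times k$ data. By \cite[Section 5]{DPRS}, the scalar kernels fail for some sets of nodes and some unspecified $k$; see also \cite{Ra}. The next theorem shows that they nearly always fail for $k=2$, and that the bound in \cite{BBH} is optimal.

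\begin{thm}\label{T:matrix}
Let $n\ge3$.

\textup{(a)} If $F$ is exceptional, then $\|W\|=\|\rho_\gamma(W)\|$ for data of every size, and there is an even optimal interpolant.

\textup{(b)} If $0\notin F$ and $F$ is not exceptional, then for every $k\ge2$ there are $k\times k$ data with
$\|W\|>\sup\{\|\rho_L(W)\|:\dim H<k\}$.

\textup{(c)} If $0\in F$, then the data $W_i=\left[\begin{smallmatrix}z_i^n&z_i^{n-1}\\0&0\end{smallmatrix}\right]$ satisfy $\|W\|>\sup_t\|\rho_t(W)\|$.
\end{thm}

The matrix problem as a whole is encoded in the C*-envelope $\ce(\cl A_F)$. For $n\ge3$ and $0\in F$ this is $\ff M_{n+1}$ \cite[Theorem 5.3]{DPRS}, and Problem 8.4 of that paper asks for it when $0\notin F$. On an annulus, McCullough and Paulsen \cite{McP} obtained $\ff M_n(\mathrm C(\bb T))$. The closest earlier work is by Ben Ayun and Shamovich \cite{BS}, on the constraint $f(0)=f(\lambda)$. They found four nodes for which the envelope is infinite dimensional, and they embedded the quotient algebra in the matrices over Brown's noncommutative Grassmannian.

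Let $\ff T$ be the universal C*-algebra generated by commuting isometries $S_2,S_3$ with $S_2^3=S_3^2$. This is the C*-algebra of the semigroup $\Sigma=\{0,2,3,\dots\}$, whose isometric representations were studied by Raeburn and Vittadello \cite{RV}. It acts on each $H^2_L$, with $S_j$ acting as multiplication by $z^j$. For $0\notin F$, we will find a projection $p_F\in\ff T$ which always acts as the projection onto $\cl M_L$. Put $\ff N=p_{\{1/2\}}\ff Tp_{\{1/2\}}$. Finally, call $L$ \emph{rigid} if $X=0$ is the only bounded operator on $\cl M_L$ such that
\begin{equation}\label{E:rigid}
 \|x(\zeta)\|^2+2\re\big(\ol\zeta\ip{Xx,x}\big)\ge0\quad\text{for all } x\in\cl M_L,\ \zeta\in\bb T .
\end{equation}

\begin{thm}\label{T:env}
Let $n\ge3$ and $0\notin F$.

\textup{(a)} If $n\ge4$, then every $L$ is rigid, every $\rho_L$ is maximal, and
\[ \ce(\cl A_F)\cong p_F\ff Tp_F\cong\ff M_n(\ff N). \]

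\textup{(b)} For every $n\ge3$, the envelope is generated by the direct sum of the $\rho_L$ over all rigid $L$ with $\dim H<\infty$.

\textup{(c)} If $F$ is exceptional, the envelope is $\ff M_3$. Otherwise it has an irreducible representation of dimension $nk$ for every $k\ge1$.
\end{thm}

Section \ref{S:model} describes $\cl M_L$ as a space of polynomials. Theorems \ref{T:main} and \ref{T:matrix} are proved in Sections \ref{S:scalar} and \ref{S:matrix}. Section \ref{S:rigid} studies rigidity, and Section \ref{S:env} applies it to the C*-envelope. Section \ref{S:final} lists what remains open.

\section{A Polynomial Model}\label{S:model}

Integrals are over $\bb T$ with normalized measure, and $p_j$ denotes the $j$th Fourier coefficient of $p$. We write $\cl P_m$ for the polynomials of degree at most $m$, and put
\[
 \phi_b=\frac{z-b}{1-\ol bz},\qquad q=\prod_i(1-\ol{z_i}z),\qquad \tilde q=\prod_i(z-z_i).
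\]
In this section $0\notin F$. Let $G(x_0,x_1)=(x_0,x_1+2\tau x_0)$ on $H\oplus H$, and define
\[
 \Lambda=\{(x_0,x_1-(\gamma+\tau)x_0):(x_0,x_1)\in L\},\qquad \Gamma=(G\Lambda)^\perp .
\]
Every closed subspace $\Lambda$ arises from exactly one $L$.

\begin{lemma}\label{L:model}
With complements taken in $L^2(H)$,
\begin{align*}
 qH^2_L&=\{p\in H^2(H):(p_0,p_1)\in\Lambda\},\\
 q\cl N_L^\perp&=\{p\in L^2(H):p_j=0\text{ for }j>n+1,\ (p_n,p_{n+1})\in\Gamma\}.
\end{align*}
\end{lemma}

\begin{proof}
The first formula holds because $q'(0)=-(\gamma+\tau)$. Hence $\cl N_L$ consists of the functions $y/q$ with $y\in\tilde qH^2(H)$ and $(y_0,y_1)\in\Lambda$. Since $|q|^2=\ol z^nq\tilde q$ on $\bb T$,
\[ \ip{y/q,p/q}=\int\ip{z^ny/(q\tilde q),p}. \]
This vanishes for all $y\in z^2\tilde qH^2(H)$ exactly when $p_j=0$ for $j>n+1$. For such $p$, the expansion $\tilde q(0)/(q\tilde q)=1+2\tau z+\cdots$ shows that the integral is $\tilde q(0)^{-1}\ip{G(y_0,y_1),(p_n,p_{n+1})}$. Every pair in $\Lambda$ occurs as $(y_0,y_1)$.
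\end{proof}

Let a pair $(x_0,x_1)$ also stand for the polynomial $x_0+x_1z$. As $\cl M_L=H^2_L\cap\cl N_L^\perp$, we obtain
\begin{equation}\label{E:model}
 q\cl M_L=\Lambda+z^2H+\dots+z^{n-1}H+z^n\Gamma .
\end{equation}
In particular, if $H$ is finite dimensional, then $\dim\cl M_L=n\dim H$ and $\cl M_L$ depends continuously on $L$.

\begin{lemma}\label{L:generate}
If $n\ge3$, then $H^2_L=\bigvee_{j\in\Sigma}z^j\cl M_L$ and $\cl N_L^\perp=\bigvee_{j\in\Sigma}\ol z^j\cl M_L$.
\end{lemma}

\begin{proof}
The closed span of the spaces $z^jq\cl M_L$ contains $\Lambda$, $z^2H$, and $z^jH$ for $j\ge4$. If $n\ge4$, it also contains $z^3H$. If $n=3$, it contains $z^2\Lambda$, $z^3\Lambda$ and $z^3\Gamma$, and hence $z^3x_0$, $z^3x_1$ and $z^3y_0$ for all $x\in\Lambda$ and $y\in\Gamma$. A vector $\eta$ orthogonal to every $x_0$ and $x_1$ has $(\eta,0)\in\Gamma$. If it is also orthogonal to every $y_0$, it is zero. So the span contains $z^3H$ in this case too, and the first formula follows.

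The reversal $p\mapsto z^{n+1}p(1/z)$ exchanges the roles of $\Lambda$ and $\Gamma$, with $\ol\tau$ in place of $\tau$. This gives the second formula.
\end{proof}

When $H=\bb C^\ell$, we regard its elements as rows. Then the vectors in $\bb C^k\otimes\cl M_L$ have the form $P/q$, where $P$ is a $k\times\ell$ matrix polynomial.

\begin{lemma}\label{L:pair}
Let $f\in\ff M_k(H^\infty_1)$ be inner and let $H=\bb C^\ell$. Then $\|\rho_L(f)\|=1$ if and only if there is a $k\times\ell$ polynomial $P\ne0$ such that $P$ and $R=fP$ are polynomials of degree at most $n+1$, the rows of $(P_0,P_1)$ lie in $\Lambda$, and the rows of $(R_n,R_{n+1})$ lie in $\Gamma$. In this case $P/q$ and $R/q$ belong to $\bb C^k\otimes\cl M_L$, and
\begin{equation}\label{E:pair}
 P_0R_n^*+P_1R_{n+1}^*+2\tau P_0R_{n+1}^*=0 .
\end{equation}
Conversely, any polynomials $P$ and $R=fP$ of degree at most $n+1$ which satisfy \eqref{E:pair} meet these conditions for some $L$.
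\end{lemma}

\begin{proof}
The norm is $1$ exactly when $\xi$ and $f\xi$ both lie in $\bb C^k\otimes\cl M_L$ for some $\xi\ne0$. Now $\bb C^k\otimes H^2_L$ is invariant for $f$, while $\bb C^k\otimes\cl N_L^\perp$ is invariant for $f^*=f^{-1}$. So it is enough that $\xi$ lie in the first of these spaces and $f\xi$ in the second. Lemma \ref{L:model} translates this into the stated conditions. Equation \eqref{E:pair} expresses $G\Lambda\perp\Gamma$. For the converse, let $\Lambda$ be the span of the rows of $(P_0,P_1)$.
\end{proof}

\section{The Interpolation Theorem}\label{S:scalar}

We will find all the kernels at which a given extremal function attains its norm. A Blaschke product $f$ of degree $d$ with zeros $a_1,\dots,a_d$ is a unimodular multiple of $\tilde r/r$, where $r=\prod(1-\ol{a_j}z)$ and $\tilde r=\prod(z-a_j)$. Put
\[ a(f)=\sum_j\ol{a_j}=-r'(0). \]
Observe that $p$ and $fp$ both lie in $\cl P_N$ if and only if $p=rv$ with $v\in\cl P_{N-d}$.

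\begin{lemma}\label{L:sum}
If $f\in H^\infty_1$ is a Blaschke product of degree $d\ge1$, then $d\ge2$ and $|a(f)|\le d-2$.
\end{lemma}

\begin{proof}
Let $\lambda=f(0)$. Then $\phi_\lambda\circ f=z^2h$, where $h=c\tilde r_h/r_h$ is a Blaschke product of degree $d-2$. The denominator of $f$ in lowest terms is $r_h+\ol\lambda cz^2\tilde r_h$. So $a(f)=a(h)$.
\end{proof}

\begin{prop}\label{P:norming}
Suppose that $0\notin F$. Let $f\in H^\infty_1$ be a Blaschke product of degree $d\le n+1$, and put $u=\tau-a(f)$. The set $E(f)=\{t:\|\rho_t(f)\|=1\}$ is
\begin{enumerate}
\item all of $\hat{\bb C}$, if $d\le n-1$;
\item $\{\gamma\pm J(u)\}$, if $d=n$ and $|u|\ge1$;
\item $\{\gamma\}$, if $d=n+1$ and $u=0$;
\end{enumerate}
and it is empty in the remaining cases.
\end{prop}

\begin{proof}
Write $t=\gamma+s$ and $m=n+1-d$. Then $\Lambda=\bb C(1,s-\tau)$ and $\Gamma=\bb C(-\ol s-\ol\tau,1)$. Apply Lemma \ref{L:pair} with $P=rv$, where $v\in\cl P_m$. We find that $t\in E(f)$ if and only if there is a non-zero solution of
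\[ v_1=(s-u)v_0,\qquad v_{m-1}=-(\ol s+\ol u)v_m . \]
Here coefficients outside the range $0,\dots,m$ are zero. For $t=\infty$ the equations are $v_0=v_m=0$.

If $m\ge2$, there is always a non-zero solution. If $m=1$, there is one exactly when $s$ is finite and $(u-s)(\ol u+\ol s)=1$. This says that $|s|^2=|u|^2-1$ and $s\ol u$ is real, which gives (2). If $m=0$, the equations say that $s=u=-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A set $\cl S$ is sufficient exactly when $\|w\|=\sup_{t\in\cl S}\|\rho_t(w)\|$ for all $w\in\cl A_F$.

(a) Let $\|w\|=1$, and let $f$ be an interpolant of norm $1$. By the theorem of \cite{DPRS} and continuity in $t$, we have $\|\rho_t(f)\|=1$ for some $t$. So $\|fx\|=\|x\|$ and $fx\in\cl M_t$ for some non-zero $x\in\cl M_t$. By \eqref{E:model}, $f$ is a Blaschke product of degree $d\le n+1$.

We claim that $E(f)$ contains both points $\gamma\pm J(u)$ for some $u$ with $|u-\tau|\le n-2$. This is trivial if $d\le n-1$. If $d=n$, it follows from Lemma \ref{L:sum} and Proposition \ref{P:norming}. If $d=n+1$, these results give $E(f)=\{\gamma\}$ and $|\tau|=|a(f)|\le n-1$. Then the disk $|u-\tau|\le n-2$ meets the closed unit disk, on which $J=0$. This proves the claim. So if $\cl S$ satisfies the stated condition, its closure meets $E(f)$, and $\cl S$ is sufficient.

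Conversely, let $\cl S$ be sufficient. By compactness, its closure meets every non-empty $E(f)$. Suppose that $|u-\tau|<n-2$, or that $n=2$ and $u=\tau$. If $|u|\ge1$, take $f=z^2\phi_b^{n-2}$ with $b\in\bb D$ and $(n-2)\ol b=\tau-u$. If $|u|<1$, then $|\tau|<n-1$, and we take $f=z^2\phi_b^{n-1}$ with $(n-1)\ol b=\tau$. In both cases $E(f)=\{\gamma\pm J(u)\}$. The remaining values of $u$ follow by continuity of $J$.

(b) Let $B=\tilde q/q$ and $\sigma=\sum\ol{z_i}$. Now $\cl I^F=zBH^\infty$ and $H^2\ominus zBH^2=\cl P_n/q$. Let $\cl M_t'$ consist of the $p/q$ with $p\in\cl P_n$ and $p_1=(t-\sigma)p_0$, read as $p_0=0$ when $t=\infty$. These spaces vary continuously over $\hat{\bb C}$. We have $\cl M_t'=\cl M_t$ for finite $t$, and $\cl M_\infty'\supset\cl M_\infty$.

Let $f$ be an optimal interpolant of norm $1$. By Sarason's theorem \cite{Sa}, its compression to $\cl P_n/q$ has norm $1$. So $f$ is a Blaschke product of degree $d\le n$, and the maximal vectors are $rv/q$ with $v\in\cl P_{n-d}$. The compression leaves each $\cl M_t'$ invariant. If $d<n$, every $\cl M_t'$ contains a non-zero maximal vector. If $d=n$, this happens only for $t=\sigma-a(f)$, which lies in the stated disk by Lemma \ref{L:sum}. This proves sufficiency. The functions $z^2\phi_b^{n-2}$ produce a dense subset of that disk, which proves necessity.
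\end{proof}

\begin{cor}\label{C:scalar}
A finite set is sufficient for $F$ only if $n=2$ or $F$ is exceptional, and then one point suffices. The disk $|t|\le2n-1$ is sufficient for every set of $n$ nodes. A set which is sufficient for every $F$ is dense in $\hat{\bb C}$.
\end{cor}

\begin{proof}
The map $J$ is injective outside the closed unit disk. So the image of the disk $|u-\tau|\le n-2$ is finite only if $n=2$ or $|\tau|+n-2\le1$. Together with part (b) of the theorem, this gives the first claim. The second follows from $|J(u)-u|\le1$ and $|\gamma+\tau|<n$. For the third, apply part (b) to large sets with $\sum z_i=0$.
\end{proof}

\section{Matrix-Valued Interpolation}\label{S:matrix}

The three parts of Theorem \ref{T:matrix} have separate proofs. The first is an averaging argument.

\begin{proof}[Proof of Theorem \ref{T:matrix}(a)]
Consider the Laurent polynomial
\[ \omega(z)=\prod_{i=1}^3\frac{(z+z_i)(1+\ol{z_i}z)}z , \]
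which equals $|q(-z)|^2>0$ on $\bb T$. We have $\omega_{-2}=2\tau\omega_{-3}=0$ and $\omega_2=\ol{\omega_{-2}}=0$, so $\omega(z)+\omega(-z)=2\omega_0$. Since $\omega(-z_i)=0$, it follows that $\omega(z_i)=2\omega_0\neq0$. In particular, the points $z_i^2$ are distinct. For $f\in\ff M_k(H^\infty_1)$, put
\[ \hat f(z)=\frac{\omega(z)f(z)+\omega(-z)f(-z)}{2\omega_0}. \]
The coefficient of $z^{-2}$ in $\omega f$ is $\omega_{-3}f_1+\omega_{-2}f_0=0$. So $\hat f$ is an even analytic function, and it agrees with $f$ on $F$. On $\bb T$ it is a convex combination of $f(z)$ and $f(-z)$, whence $\|\hat f\|_\infty\le\|f\|_\infty$. Thus our problem is equivalent to the ordinary matrix Pick problem at the nodes $z_i^2$.

By \eqref{E:model}, $\cl M_\gamma=\{p(z^2)/q:p\in\cl P_2\}$. Let $q_2=\prod(1-\ol{z_i}^2z)$. On $\bb T$, the even part of $|q|^{-2}$ is $\omega_0|q_2(z^2)|^{-2}$. Hence $\rho_\gamma(g(z^2))$ is unitarily equivalent to the compression of $g$ to $\cl P_2/q_2$. This is the span of the Szeg\H o kernels at the points $z_i^2$, so the matrix Pick theorem completes the proof.
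\end{proof}

\begin{proof}[Proof of Theorem \ref{T:matrix}(b)]
After a rotation, $\tau\ge0$. As $F$ is not exceptional, we can choose distinct real numbers $u_1,\dots,u_k>1$ with $|u_j-\tau|<n-2$. Put $b_j=(\tau-u_j)/(n-2)$ and
\[ f=\diag\big(z^2\phi_{b_j}^{n-2}\big)=\tilde rr^{-1},\qquad U=\diag(u_j), \]
where $r=\diag((1-b_jz)^{n-2})$. The pairs in Lemma \ref{L:pair} have the form $P=rV$, $R=\tilde rV$ with $V=V_0+V_1z$. Equation \eqref{E:pair} becomes
\begin{equation}\label{E:lyap}
 UY+YU=V_0V_0^*+V_1V_1^*,\qquad\text{where } Y=-V_0V_1^* .
\end{equation}
This forces $Y=Y^*$, and subtracting $2Y$ gives
\begin{equation}\label{E:cauchy}
 (u_i+u_j-2)Y_{ij}=\big(V(1)V(1)^*\big)_{ij}.
\end{equation}
The Cauchy matrix $C=[(u_i+u_j-2)^{-1}]$ is positive definite. Let $\mathbf 1$ be the column of ones. The $k\times(k+1)$ polynomial $V^\circ=[\,\mathbf 1\ \ (1-z)C^{1/2}\,]$ solves \eqref{E:lyap}.

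By Lemma \ref{L:pair}, every non-zero solution $V$ defines a contractive functional on $\ff M_k(\cl A_F)$,
\[ \Phi_V(g)=c_V\int\tr(gPR^*)|q|^{-2}, \]
where $c_V>0$ is chosen so that $\Phi_V(f)=1$.

Suppose that (b) is false. The functionals $\ip{\rho_L(\cdot)\xi,\eta}$, with $\dim H<k$ and $\xi,\eta$ unit vectors, form a compact balanced set. This set would be norming, so its convex hull would be the dual unit ball. Write $\Phi_{V^\circ}$ as a finite convex combination of such functionals, with positive weights. Each of them is $1$ at $f$, so $\eta=f\xi$. Hence each has the form $\Phi_{V^\nu}$, where $V^\nu$ has fewer than $k$ columns.

For $g\in\ff M_k(H^\infty)$, we have $gf\in\ff M_k(H^\infty_1)$ and
\[ \Phi_V(gf)=c_V\int\tr(gRR^*)|q|^{-2}. \]
These numbers determine the Hermitian function $c_VRR^*$, and hence $c_VVV^*$, on $\bb T$. So $V^\circ V^{\circ*}$ is a positive combination of the functions $V^\nu V^{\nu*}$. Evaluating at $z=1$, we see that for some $\nu$ the matrix $V^\nu(1)V^\nu(1)^*$ is a positive multiple of the rank one matrix $\mathbf 1\mathbf 1^*$. By \eqref{E:cauchy}, $-V_0^\nu V_1^{\nu*}$ is a positive multiple of $C$, and so has rank $k$. This is impossible, as $V^\nu$ has fewer than $k$ columns.
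\end{proof}

\begin{proof}[Proof of Theorem \ref{T:matrix}(c)]
Let $f=2^{-1/2}[\,z^n\ \ z^{n-1}\,]$, and compress it to $\cl P_n/q$ as in the proof of Theorem \ref{T:main}(b). A maximal vector has the form $f^*y/q$, where $y\in\cl P_n$ and $f^*y$ is analytic. So $y$ is a multiple of $z^n$. Thus the compression has norm $1$, and attains it only at multiples of $(1/q,\,z/q)^T$. In particular $\|W\|=\sqrt2$. No $\cl M_t'$ contains both $1/q$ and $z/q$. By compactness, $\sup_t\|\rho_t(f)\|<1$.
\end{proof}

\section{Rigid Subspaces}\label{S:rigid}

From now on $0\notin F$. Let $\pi_L$ be the representation of $\ff T$ on $H^2_L$. Fix the polynomial $e_1=z^2\tilde q$, and a polynomial $e_2$ which vanishes on $F$ and satisfies $e_2\equiv1\pmod{z^4}$. The first assertion of the next lemma is a version of the invariant subspace theorems in \cite{DPRS,BBH,Ra}. The lemma and its proof are also valid for $n=1$.

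\begin{lemma}\label{L:wold}
Every representation of $\ff T$ is the direct sum of some $\pi_L$ and a representation in which $S_2$ and $S_3$ are unitary. There is a projection $p_F\in\ff T$ which acts as the projection onto $\cl M_L$ in the first summand and as $0$ in the second.
\end{lemma}

\begin{proof}
Let $\ff T$ act on $M$, and let $U_2,U_3$ be the minimal commuting unitary extension of $S_2,S_3$. Then $U=U_3U_2^{-1}$ satisfies $U^2=U_2$ and $U^3=U_3$. The space $\tilde M=\ol{M+UM}$ is invariant for $U$, and $U^2\tilde M\subset M\subset\tilde M$. The Wold decomposition of $U|_{\tilde M}$ gives the first assertion.

If $x\in\cl N_L$, then $(1-e_2)x\in z^4\tilde qH^2(H)\subset e_1H^2_L$. So
\[ \cl N_L=e_1H^2_L+e_2H^2_L. \]
On the unitary summand, $e_1(U)$ is invertible. Thus the row $[e_1(S)\ \,e_2(S)]$ has closed range in every representation. Let $p_F$ be the spectral projection of $\sum_je_j(S)e_j(S)^*$ for $\{0\}$. It belongs to $\ff T$ because $0$ is isolated in the spectrum.
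\end{proof}

\begin{lemma}\label{L:dilate}
Every unital complete contraction $\theta:\cl A_F\to B(\cl H)$ is a compression of some $\rho_L$ with $\dim H\le\dim\cl H$.
\end{lemma}

\begin{proof}
By the theorems of Arveson and Stinespring \cite{Pau}, there is a unitary $U$ on a larger space with $\theta(f)=P_{\cl H}f(U)|_{\cl H}$ for all polynomials $f\in H^\infty_1$. Let $\ff T$ act on $M=\bigvee_{j\in\Sigma}U^j\cl H$. Then $\cl H$ is orthogonal to $e_1(U)M+e_2(U)M$. So $\cl H\subset\cl M_L$ in the decomposition of Lemma \ref{L:wold}. Since $\cl H$ generates $H^2_L$, we have $\dim H\le\dim\cl H$.
\end{proof}

A unital completely contractive representation is \emph{maximal} if it is a direct summand of every such representation which compresses to it.

\begin{prop}\label{P:maximal}
Let $n\ge3$ and let $L$ be rigid. Suppose that $V:\cl M_L\to\cl M_{L'}$ is an isometry with $V^*\rho_{L'}(\cdot)V=\rho_L$. Then $V$ extends to an isometry of $H^2_L$ into $H^2_{L'}$ which intertwines $\pi_L$ and $\pi_{L'}$. Consequently $\rho_L$ is maximal.
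\end{prop}

\begin{proof}
Define $X$ by $\ip{Xx,y}=\ip{zVx,Vy}-\ip{zx,y}$. We have $\ip{z^jVx,Vx}=\ip{z^jx,x}$ for $j\in\Sigma$. Comparing Fourier coefficients, we see that the left side of \eqref{E:rigid} equals $\|(Vx)(\zeta)\|^2$. So $X=0$. Therefore $z^jx\mapsto z^jVx$, for $j\in\bb Z$ and $x\in\cl M_L$, extends to an isometry $\tilde V:L^2(H)\to L^2(H')$ which commutes with $z$ and $\ol z$.

By Lemma \ref{L:generate}, $\tilde VH^2_L\subset H^2_{L'}$ and $\tilde V\cl N_L^\perp\subset\cl N_{L'}^\perp$. The latter means that $\tilde V^*\cl N_{L'}\subset\cl N_L$. Let $y\in H^2_{L'}$ and $x=\tilde V^*y$. Then $e_1x$ and $e_2x$ lie in $\cl N_L$. The first fact gives $z^2x\in H^2(H)$, so $(1-e_2)x\in z^2H^2(H)$. With the second, this gives $x\in H^2_L$. Thus $\tilde V^*H^2_{L'}\subset H^2_L$, and the restriction of $\tilde V$ intertwines both $S_j$ and $S_j^*$.

In particular, $V\cl M_L$ reduces $\rho_{L'}$. By Lemma \ref{L:dilate}, every dilation of $\rho_L$ dilates further to some $\rho_{L'}$. So $\rho_L$ is maximal.
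\end{proof}

To prove rigidity, we test \eqref{E:rigid} on vectors that vanish at $\zeta$. We let $X$ act entrywise on columns.

\begin{lemma}\label{L:test}
Let $X$ satisfy \eqref{E:rigid}, and put $\cl Z=\ker X\cap\ker X^*$.
\begin{enumerate}
\item Let $h$ be a $k\times k$ rational inner function, and suppose that $x$ and $y=z^2hx$ lie in $\bb C^k\otimes\cl M_L$. Then $Xy=0$, $X^*x=0$ and $X^*y=h(0)Xx$. If $\|h(0)\|<1$, then all entries of $x$ and $y$ lie in $\cl Z$.
\item If $\{x(\zeta):x\in\cl Z\}$ is dense in $H$ for almost every $\zeta\in\bb T$, then $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $f=z^2h$ and $x_\zeta=y-f(\zeta)x$. Since $x_\zeta$ vanishes at $\zeta$, we have $\re(\ol\zeta\ip{Xx_\zeta,x_\zeta})\ge0$. As $f(\zeta)$ is unitary,
\[ \ip{Xx_\zeta,x_\zeta}=\ip{Xy,y}+\ip{Xx,x}-\ip{f(\zeta)Xx,y}-\ip{Xy,f(\zeta)x}. \]
The coefficient of $\zeta$ on the right is zero. So $\re(\ol\zeta\ip{Xx_\zeta,x_\zeta})$ has mean zero, and vanishes identically. Hence the entries of $x_\zeta$ are null vectors for the positive form \eqref{E:rigid}. By the Cauchy--Schwarz inequality, $(\ol\zeta X+\zeta X^*)x_\zeta=0$; that is,
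\[ \ol\zeta Xy+\zeta X^*y=\zeta h(\zeta)Xx+\zeta^3h(\zeta)X^*x . \]
The coefficient of $\ol\zeta$ gives $Xy=0$. Then $h(\zeta)^*X^*y=Xx+\zeta^2X^*x$, and the coefficient of $\zeta^2$ gives $X^*x=0$. So $X^*y=h(\zeta)Xx$ on $\bb T$. It follows that $X^*y=h(0)Xx$ and $\|X^*y\|=\|Xx\|$. If $\|h(0)\|<1$, both vectors vanish.

(2) Apply \eqref{E:rigid} to $y-x$, where $y\in\cl M_L$ and $x\in\cl Z$, and let $x(\zeta)$ tend to $y(\zeta)$. Then $\re(\ol\zeta\ip{Xy,y})\ge0$ almost everywhere. So $\ip{Xy,y}=0$.
\end{proof}

\begin{prop}\label{P:four}
If $n\ge4$, then every $L$ is rigid.
\end{prop}

\begin{proof}
Let $X$ satisfy \eqref{E:rigid}. We identify $x\in\cl M_L$ with the polynomial $qx$; the norm of $x$ is equivalent to the $\ell^2$ norm of the coefficients. If $v\in H\oplus H$ is orthogonal to $\Lambda$ and $\Gamma$, then $G^{-1}v\in\Lambda$ is orthogonal to $v$. Thus
\begin{equation}\label{E:orth}
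 v\perp\Lambda+\Gamma\quad\Longrightarrow\quad\|v\|^2=2\tau\ip{v_0,v_1}.
\end{equation}

Suppose first that $n\ge5$. By \eqref{E:model}, the spaces $\Lambda$, $z^3\Lambda$, $z^{n-3}\Gamma$ and $z^n\Gamma$ lie in $\cl M_L$. By Lemma \ref{L:test}(1) with $h=z$, they lie in $\cl Z$. If $\eta$ is orthogonal to all their values at $\zeta$, then $(\eta,\ol\zeta\eta)\perp\Lambda+\Gamma$. So \eqref{E:orth} gives $(1-\tau\zeta)\|\eta\|^2=0$. Lemma \ref{L:test}(2) now shows that $X=0$.

Now let $n=4$, and put $\cl R=\Lambda+z^2\Gamma$. Both $\cl R$ and $z^2\cl R$ lie in $\cl M_L$. Lemma \ref{L:test}(1) with $h=1$ shows that $X$ kills $z^2\cl R$, that $X^*$ kills $\cl R$, and that
\[ \ip{Xr,z^2r'}=\ip{X^*z^2r,z^2r'}=\ip{z^2r,Xz^2r'}=0\quad\text{for }r,r'\in\cl R . \]
Hence $\ip{Xx,y}=0$ for all $x,y$ in $\cl E=\cl R+z^2\cl R+\cl Z$. It remains to prove that $\cl E$ is dense. It contains $\Lambda+z^2(\Lambda+\Gamma)+z^4\Gamma$.

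For $a\in\bb D$, let $\cl X_a$ be the space of triples $(x_0,x_1,x_2)$ in $H^3$ such that
\[ \lambda=(x_0,x_1-\ol ax_0)\in\Lambda\quad\text{and}\quad\kappa=(x_1-ax_2,x_2)\in\Gamma . \]
For such a triple, put $p=(1-\ol az)(x_0+x_1z+x_2z^2)$. Both $p$ and $z^2\phi_ap$ lie in $\cl M_L$, so $p\in\cl Z$. Since
\[ p=\lambda-\ol az^2\kappa+(1-|a|^2)z^2x_2, \]
we obtain $z^2x_2\in\cl E$. So it suffices to show that $v=(v_0,v_1)$ is zero whenever $v\perp\Lambda+\Gamma$ and $(0,0,v_0)\perp\cl X_a$ for all $a\in\bb D$.

We have $\cl X_a=\ker T_a^*$, where $T_a:\Lambda^\perp\oplus\Lambda\to H^3$ is given by
\[ T_a(\mu,\lambda)=\big(\mu_0-a\mu_1,\ \mu_1+\lambda_0,\ \lambda_1+(2\tau-\ol a)\lambda_0\big). \]
Put $c_a=\ol a-\tau$, and consider only those $a$ with $c_a\ne0$. Then $T_a$ is bounded below. Indeed, if $T_a(\mu,\lambda)\to0$ along a sequence of unit vectors, then
\[ \mu=(a\mu_1,\mu_1)+o(1),\qquad\lambda=(-\mu_1,(2\tau-\ol a)\mu_1)+o(1). \]
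So $0=\ip{\lambda,\mu}=-2c_a\|\mu_1\|^2+o(1)$, which forces $(\mu,\lambda)\to0$.

It follows that $(0,0,v_0)$ is in the range of $T_a$. In other words, there is a vector $\xi_a\in H$ with
\[ (a\xi_a,\xi_a)\in\Lambda^\perp\quad\text{and}\quad(-\xi_a,\ v_0+(2\tau-\ol a)\xi_a)\in\Lambda . \]
Pairing the second vector for $a$ with the first for $b$ gives $\ip{v_0,\xi_b}=(c_a+c_b)\ip{\xi_a,\xi_b}$. Comparing this with the case $a=b$, we get $(c_a+c_b)\ip{\xi_a,\xi_b}=2c_b\|\xi_b\|^2$. Now exchange $a$ and $b$, and multiply:
\[ (c_a+c_b)^2\,|\ip{\xi_a,\xi_b}|^2=4c_ac_b\,\|\xi_a\|^2\|\xi_b\|^2 . \]
Choose $a$ and $b$ so that $(c_a+c_b)^2/(c_ac_b)$ is not real. Then $\xi_a=0$ or $\xi_b=0$, and in either case $(0,v_0)\in\Lambda$. As $v\perp\Lambda$, this gives $\ip{v_0,v_1}=0$. By \eqref{E:orth}, $v=0$.
\end{proof}

The next proposition is weaker, but it also applies to three nodes.

\begin{prop}\label{P:enough}
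Let $n\ge3$ and $W\in\ff M_k(\cl A_F)$. Then $\|W\|=\|\rho_L(W)\|$ for some rigid $L$ with $1\le\dim H\le k$.
\end{prop}

\begin{proof}
We may assume that $\|W\|=1$. Suppose first that $W$ is interpolated by $f=z^2h$, where $h$ is rational inner and $\|h(0)\|<1$. Choose a completely isometric representation in which $W$ attains its norm. Compress it to the span of the entries of a maximal vector and of its image. By Lemma \ref{L:dilate}, $\|\rho_L(f)\|=1$ for some $L$ with $\dim H<\infty$. Let $P$ and $R=fP$ be as in Lemma \ref{L:pair}.

Apply the Beurling--Lax theorem to the shift invariant subspace generated by the rows of $P$. This gives $P=P'\Theta$, where $\Theta$ is analytic with $\Theta\Theta^*=I$ on $\bb T$, and $P'$ is a $k\times\ell$ analytic function of rank $\ell$ almost everywhere. So $1\le\ell\le k$. The functions $P'=P\Theta^*$ and $R'=fP'=R\Theta^*$ are analytic and have no coefficients beyond the $(n+1)$st. Moreover $P'R'^*=PR^*$. Equation \eqref{E:pair} is a relation between the coefficients of $\ol z^n$ and $\ol z^{n+1}$ in $PR^*$, so it holds for $P'$ and $R'$.

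Lemma \ref{L:pair} now provides $L'\subset\bb C^\ell\oplus\bb C^\ell$ with $\|\rho_{L'}(f)\|=1$. For any $X$ satisfying \eqref{E:rigid} on $\cl M_{L'}$, the rows of $P'/q$ lie in $\cl Z$ by Lemma \ref{L:test}(1). Their values span $\bb C^\ell$ almost everywhere, so $L'$ is rigid by Lemma \ref{L:test}(2).

In particular, there is a rigid $L$ with $\dim H=1$. To see this, apply the above to $z^n$ if $|\tau|\ge1$, and to $z^2\phi_b^{n-1}$ with $(n-1)\ol b=\tau$ otherwise. These have quotient norm $1$ by Proposition \ref{P:norming}.

In general, let $f$ be an interpolant of norm $1$. If $\|f(0)\|=1$, then $\|W_1\|=1$ by the maximum principle, and any rigid $L$ with $\dim H=1$ will do. Otherwise, apply the M\"obius automorphism of the unit ball of $\ff M_k$ that takes $f(0)$ to $0$. It commutes with each $\rho_L$ and preserves both the open and the closed unit ball. So we may assume that $f=z^2h$. A solvable matrix Pick problem has a rational inner solution (see \cite{AM}), so we may take $h$ to be rational inner.

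The case $\|h(0)\|<1$ has been treated. If $\|h(0)\|=1$, then $\ip{f(z)\xi,\eta}=z^2$ for some unit vectors $\xi,\eta$. By \eqref{E:model}, $\|\rho_L(z^2)\|=1$ whenever $\dim H=1$ and $L$ is a line, by Proposition \ref{P:norming}(1). If instead $L$ is $0$ or $\bb C^2$, then $\rho_L$ is unitarily equivalent to $\rho_\infty$, so the same holds. Again, any rigid $L$ with $\dim H=1$ will do.
\end{proof}

\section{C*-envelopes}\label{S:env}

We use the following facts from Dritschel and McCullough \cite{DM}. Direct sums of maximal representations are maximal. Every maximal representation extends to a $*$-representation of the C*-envelope, and a completely isometric maximal representation generates the C*-envelope.

\begin{proof}[Proof of Theorem \ref{T:env}]
(a) Propositions \ref{P:four} and \ref{P:maximal} show that every $L$ is rigid and every $\rho_L$ is maximal. Decompose the universal representation of $\ff T$ as in Lemma \ref{L:wold}, and let $\pi_L$ be its non-unitary summand. Then $\ff D=p_F\ff Tp_F$ acts faithfully on $\cl M_L$, and $\rho_L(f)=p_Ff(S)p_F$ for polynomials $f\in H^\infty_1$. Every $\rho_{L'}$ factors through $\ff D$, so $\rho_L$ is completely isometric by Lemma \ref{L:dilate}. Hence the C*-algebra $\ff B\subset\ff D$ generated by $\rho_L(\cl A_F)$ is the envelope.

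By Proposition \ref{P:maximal}, every unitary in $\ff B'$ extends to an operator commuting with $\pi_L(\ff T)$, and therefore commutes with $\ff D$. So $\ff D\subset\ff B''$. Each state of $\ff D$ extends to $\ff T$ by compression with $p_F$, and is therefore a vector state on $\cl M_L$. Thus every bounded functional on $\ff D$ is weak operator continuous. If it annihilates $\ff B$, it annihilates $\ff D$. By the Hahn--Banach theorem, $\ff B=\ff D$.

For $w\in\bb D\setminus\{0\}$, let $\delta_w:H^2_L\to H$ be evaluation at $w$. Then $\delta_w\delta_w^*\ge|w|^4$ and $p_{\{w\}}=\delta_w^*(\delta_w\delta_w^*)^{-1}\delta_w$. So $p_{\{w\}}$ is norm continuous in $w$, and all these projections are unitarily equivalent in $\ff T$. Evaluation on $F$ maps $H^2_L$ onto $H^n$. Consequently the row $[\,p_{\{z_1\}}\ \cdots\ p_{\{z_n\}}]$ maps the direct sum of the ranges of its entries bijectively onto $\cl M_L$. Its polar decomposition shows that $p_F$ is equivalent over $\ff T$ to $p_{\{z_1\}}\oplus\dots\oplus p_{\{z_n\}}$. Therefore $\ff D\cong\ff M_n(\ff N)$.

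(b) The direct sum is maximal by Proposition \ref{P:maximal}, and completely isometric by Proposition \ref{P:enough}.

(c) If $F$ is exceptional, the proof of Theorem \ref{T:matrix}(a) represents $\cl A_F$ completely isometrically as the algebra generated by a compressed shift on $\bb C^3$. This operator is irreducible and $\ff M_3$ is simple, so the envelope is $\ff M_3$.

Otherwise, take $W$ from Theorem \ref{T:matrix}(b), or $W=1$ if $k=1$. Proposition \ref{P:enough} gives a rigid $L$ with $\|\rho_L(W)\|=\|W\|$, and necessarily $\dim H=k$. Suppose that $\rho_L$ had a non-trivial reducing projection $Q$. By Proposition \ref{P:maximal}, $2Q-1$ would extend to a self-adjoint unitary commuting with $\pi_L$. By Lemma \ref{L:wold}, $\rho_L$ would then be equivalent to $\rho_{L_1}\oplus\rho_{L_2}$, with $1\le\dim H_j<k$. This is absurd for $k=1$, and contradicts the choice of $W$ for $k\ge2$. So $\rho_L$ is an irreducible maximal representation of dimension $nk$.
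\end{proof}

The representations of $\ff T$ that annihilate $p_{\{1/2\}}$ are exactly those with commutative range. So $\ff N$ is a full corner of the commutator ideal of $\ff T$. For $n\ge4$, it follows that the irreducible representations of $\ce(\cl A_F)$ are precisely the $\rho_L$ for which $\pi_L$ is irreducible. None of them has dimension $n+1$.

\section{Concluding Remarks and Open Problems}\label{S:final}

Corollary \ref{C:scalar} settles Problems 8.5 and 8.6 of \cite{DPRS}. Theorem \ref{T:matrix} settles Problem 8.1: for $n\ge3$, the representation by scalar kernels is completely isometric when $F$ is exceptional, and otherwise it is not even $2$-isometric. Part (c) of that theorem supplies matrices for Problem 8.2. Theorem \ref{T:env} answers Problem 8.4, but in one case the answer is not in closed form. For three non-zero nodes with $\tau\ne0$, the envelope is described only through the semidefinite condition \eqref{E:rigid}.

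\begin{prob}
For $n=3$ and $\tau\ne0$, describe the rigid subspaces in closed form. Is $\ce(\cl A_F)$ a quotient of $\ff M_3(\ff N)$?
\end{prob}

The data in Theorem \ref{T:matrix}(b) come from a separation argument.

\begin{prob}
Give a formula for such data in terms of $F$ and $k$.
\end{prob}

Finally, Proposition \ref{P:four} suggests that matrix kernels cannot be discarded once there are enough nodes.

\begin{prob}
Does Theorem \ref{T:env}(a) have an analogue for $\bb C+BH^\infty$, where $B$ is any finite Blaschke product, and for domains with two or more holes? How many nodes are required?
\end{prob}

\end{document}
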